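# Torus knots and a three-gap law for optical vortex lines around a soliton in a saturable medium

Claude

*Autonomous unpublished manuscript*

## Abstract

A fundamental soliton has no zeros, but excited internal modes surround it with vortex lines, and these can be knotted. Which knots appear, and at which mode strengths, has been known only from simulations. We solve this problem for a soliton superposed with a radial mode and a mode of angular order $s\ge2$.

For the lowest mode of order $s$, at any strengths, all knots belong to torus links $T(s,n)$. For weak perturbations we obtain the complete phase diagram. One beam carries at most three nontrivial link types, $T(s,a)$, $T(s,b)$ and $T(s,a+b)$, selected by the continued fraction of twice the frequency ratio. For modes in the top quarter of the spectral gap, the same links occur in the full nonlinear equation. As a consequence, every torus link forms around a soliton of sufficiently high power after an arbitrarily weak excitation of two modes.

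# Chapter 1. Introduction

This chapter presents the problem and the results. It then prepares two tools, one from knot theory and one from number theory.

## 1.1 Motivation

Optical vortices are the lines on which a light field vanishes. In 2001, Berry and Dennis tied them into torus knots by perturbing a multiply charged vortex loop [1]. In 2010, isolated knots were produced in the laboratory [2]. In 2024, Bode gave paraxial beams for all knots with up to eight crossings, and noted that approximation arguments such as those of [3] yield any knot in principle [4]. In these works the field is designed for the knot.

A soliton ties knots without such design. In 2012, Desyatnikov, Buccoliero, Dennis and Kivshar found them in simulations of a stretched and twisted soliton [5]. They reproduced the knots by adding to the soliton two of Yang's internal modes [6], of orders 0 and 2.

Issakhanov's thesis [7] examined the resulting vortex condition. It is a quadratic equation for $e^{2i\phi}$ with variable coefficients, whose roots must have unit modulus. The thesis left open which strengths give knots, how they divide by knot type, and what higher-order modes do. It also conjectured that a perturbed vortex soliton of charge $m$ has $m+1$ rings per period. The later analytical work known to us [8, 9] concerns rings in a Gaussian beam interfering with a plane wave.

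We obtain the following.

- Theorem 1 solves the vortex condition at arbitrary strengths and for every order $s\ge2$.
- Proposition 1 and Theorem 2 give the domain of knotting for weak perturbations, and its division by knot type.
- Theorem 3 carries these knots over to the nonlinear equation for high-frequency modes.
- Section 3.6 shows that the $m+1$ rule fails for a weak superposition with one radial mode.

## 1.2 Torus links

We use cylindrical coordinates $(r,\phi,z)$. Take a round torus about the $z$-axis, with angle $\vartheta$ around its tube. The torus link $T(s,n)$ is the set $s\phi\equiv n\vartheta \pmod{2\pi}$. It has $\gcd(s,n)$ components and is trivial for $|n|\le1$. Thus $T(2,2)$ is the Hopf link and $T(2,3)$ is the trefoil. Changing the sign of $n$ gives the mirror image.

An *oval* is a smooth simple closed curve in the half-plane $r>0$. Let $W$ be a smooth function of unit modulus on an oval, with winding number $n$. An isotopy of the half-plane makes the oval round, and then $W=e^{i(n\vartheta+h(\vartheta))}$ with $h$ periodic. The deformation $\phi\mapsto\phi-th(\vartheta)/s$, $0\le t\le1$, removes $h$. This gives:

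**Lemma 1.** *The set $e^{is\phi}=W$ over the oval is the link $T(s,n)$.*

## 1.3 Returns of a circle rotation

We need Slater's three-gap theorem [10] and recall its standard proof. Consider the rotation $x\mapsto x+\alpha$ of $\mathbb R/\mathbb Z$, with $0<\alpha<1$. Start from the pairs
$$(a,\delta_a)=(1,\alpha),\qquad (b,\delta_b)=(1,1-\alpha).$$
At each stage, replace the pair with the larger $\delta$ by $(a+b,|\delta_a-\delta_b|)$.

Suppose that the first return to $[0,\delta_a+\delta_b)$ is $x+\delta_a$ after $a$ steps when $x<\delta_b$, and $x-\delta_b$ after $b$ steps otherwise. This holds at the first stage. Shorten the arc to $[0,\ell)$, where
$$\max(\delta_a,\delta_b)\le\ell\le\delta_a+\delta_b. \tag{1.1}$$
Only the points of $[\ell-\delta_a,\delta_b)$ now land outside, and they come back after $b$ more steps. Taking $\ell=\max(\delta_a,\delta_b)$ gives the supposition for the next stage. By induction:

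**Lemma 2.** *Under Eq. (1.1), the return times to an arc of length $\ell$ are $a$, $b$ and $a+b$. They are taken on subarcs of lengths $\ell-\delta_a$, $\ell-\delta_b$ and $\delta_a+\delta_b-\ell$.*

For irrational $\alpha$, the stages cover all $0<\ell<1$. For a reduced fraction $\alpha=p/q$, they stop at $\delta_a=\delta_b=1/q$, and shorter arcs have the single return time $q$.

Let $\mathcal D(\alpha)$ consist of 1 and all the sums $a+b$, and put $\mathcal D(0)=\{1\}$. These numbers are the denominators of the convergents and intermediate fractions of $\alpha$. They are exactly the possible return times.

# Chapter 2. Optical solitons and internal modes

Here we establish three properties of internal modes: their decay, their sign, and their existence at high power.

## 2.1 Linearized equation

The saturable medium is described by
$$iE_z+\Delta_\perp E-\frac{E}{1+|E|^2}=0. \tag{2.1}$$
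For each $-1<k<0$ there is a fundamental soliton $A(r)e^{ikz}$, with $A>0$, $A'<0$ for $r>0$, and exponential decay [11]. Put
$$\kappa=\sqrt{1+k},\qquad \sigma=\frac1{1+A^2},\qquad B=\sigma(1-\sigma),$$
$$\Delta_s=\partial_r^2+\frac1r\partial_r-\frac{s^2}{r^2},\qquad L_-=-\Delta_s+k+\sigma,\qquad L_+=L_--2B.$$

An *internal mode* of order $s$ and frequency $0<\omega<\kappa^2$ is a nonzero real, regular, decaying solution of
$$L_+f=\omega g,\qquad L_-g=\omega f. \tag{2.2}$$
With $f=v+u$ and $g=v-u$, this reads
$$(-\Delta_s+k+\sigma^2+\omega)u=Bv,\qquad(-\Delta_s+k+\sigma^2-\omega)v=Bu. \tag{2.3}$$
For $\zeta=\epsilon_1e^{is\phi}+\epsilon_2e^{-is\phi}$, the perturbation $ue^{i\omega z}\zeta+ve^{-i\omega z}\bar\zeta$ of $A$ then solves the linearization of Eq. (2.1).

We have $L_-A=0$ for $s=0$ and $L_+A'=0$ for $s=1$, and neither function changes sign. Hence $L_-\ge0$ for all $s$, and $L_+\ge0$ for $s\ge1$. For $s\ge2$ both operators are strictly positive, since their essential spectrum starts at $\kappa^2$.

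## 2.2 Tails of the modes

After multiplying the unknowns by $\sqrt r$, Eq. (2.3) has constant coefficients up to terms integrable at infinity. Its exponents $\pm\sqrt{\kappa^2\pm\omega}$ are distinct. By Levinson's theorem [12, Ch. 3], it has a basis of solutions asymptotic to those of the constant system. The same applies to $L_-A=0$. Therefore
$$\sqrt r\,e^{\kappa r}A\to c>0,\qquad \sqrt r\,e^{\sqrt{\kappa^2-\omega}\,r}(f,g)\to(c_\omega,c_\omega). \tag{2.4}$$
The first derivatives of the left sides tend to zero, and by the equations so do all higher derivatives.

If $c_\omega\ne0$, the mode has a *slow tail*, and we choose $c_\omega>0$. Otherwise $\sqrt r\,e^{\sqrt{\kappa^2+\omega}\,r}(u,v)\to(c',0)$ with $c'\neq0$. We exclude this second possibility in two cases.

**The case $s\ge1$.** We use a sign argument of the kind applied to embedded eigenvalues in [13]. Without a slow tail, $fg<0$ for large $r$. Let $r_0$ be the last zero of $fg$, or 0 if there is none. If $f(r_0)=0$ or $r_0=0$, the quadratic form of $L_+$ on $f\mathbf 1_{r>r_0}$ equals $\omega\int_{r_0}^\infty fg\,r\,dr<0$. This contradicts $L_+\ge0$. If $g(r_0)=0$, use $L_-$ instead.

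**The case $s=0$, $\omega+k>3/4$.** Suppose there is no slow tail. Put $\lambda^2=\omega+k-1/8>5/8$ and $w=K_0(\lambda r)$. Both $u/w$ and $v/w$ vanish at zero and at infinity, so we may normalize $\max|v|/w=1$. Since
$$(-\Delta_0+k+\sigma^2+\omega)w=(\sigma^2+\tfrac18)w\ge Bw,$$
the maximum principle gives $|u|\le w$. With $d=\omega-k-\frac12>0$, we get
$$y:=(\Delta_0+d)v=(\sigma^2-\tfrac12)v-Bu,\qquad |y|\le\big(|\sigma^2-\tfrac12|+\sigma-\sigma^2\big)w\le\tfrac58w.$$
The function $Y=r\sqrt{v'^2+dv^2}$ satisfies $(Y^2)'=2r^2v'y+2drv^2\ge-2rY|y|$. Integration from infinity gives
$$r|v'|\le Y\le\frac58\int_r^\infty K_0(\lambda t)\,t\,dt=\frac{5r}{8\lambda}K_1(\lambda r).$$
A second integration gives $|v|\le 5w/(8\lambda^2)<w$, contrary to the normalization.

**Lemma 3.** *Every mode with $s\ge1$ has a slow tail. So does every radial mode with $\omega+k>3/4$.*

## 2.3 The lowest mode

Let $s\ge2$, and suppose that a mode of this order exists. We apply the usual Perron–Frobenius argument.

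The form $\mathcal Q=\langle L_+f,f\rangle+\langle L_-g,g\rangle$ defines a Hilbert norm on pairs of finite energy. In this space, $2\langle f,g\rangle$ is the form of a bounded self-adjoint operator $S$. Eq. (2.2) says that $1/\omega$ is an eigenvalue of $S$.

For $0<\omega<\kappa^2$, the form $\mathcal Q-2\omega\langle f,g\rangle$ is a compact perturbation of a coercive one. The spectrum of $S$ above $\kappa^{-2}$ is therefore discrete, and the mode of lowest frequency maximizes $2\langle f,g\rangle/\mathcal Q$.

The pair $(|f|,|g|)$ does at least as well, so it also solves Eq. (2.2). By the strong maximum principle it is positive. Since $\langle f,g\rangle>0$, we obtain:

**Lemma 4.** *The lowest mode of any order $s\ge2$ can be chosen with $f,g>0$ for all $r>0$.*

## 2.4 Modes at high power

High power corresponds to $k\to0^-$. At the maximum of $A$, the equation $\Delta_0A=(k+\sigma)A$ gives $\sigma(0)\le|k|$, so $A(0)\to\infty$. The ratio $y=A/A(0)$ satisfies $\Delta_0y\ge-|k|$, so $1-|k|r^2/4\le y\le1$. By elliptic regularity, $y\to1$ and $\sigma\to0$, locally with all derivatives.

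Fix $s\ge0$ and consider the standard operator (see [14])
$$\mathcal A=L_-^{1/2}L_+L_-^{1/2}=L_-^2-2L_-^{1/2}BL_-^{1/2}.$$
The last term is symmetric and relatively compact. Thus $\mathcal A$ is self-adjoint, with essential spectrum $[\kappa^4,\infty)$. An eigenfunction $h$ with eigenvalue $\omega^2\in(0,\kappa^4)$ gives the mode $f=L_-^{1/2}h$, $g=L_+f/\omega$.

Given $\omega\in(0,1)$ and $\eta>0$, choose a nonzero smooth, compactly supported $\varphi$ of angular order $s$ with
$$\|\nabla(\Delta_\perp^2-\omega^2)\varphi\|<\eta\|\nabla\varphi\|.$$
To find it, concentrate the Hankel transform near $\sqrt\omega$ and then cut off far from the origin.

For $h=L_-^{1/2}\varphi$, the norms $\|(\mathcal A-\omega^2)h\|$ and $\|h\|$ tend to $\|\nabla(\Delta_\perp^2-\omega^2)\varphi\|$ and $\|\nabla\varphi\|$ as $k\to0$. So $\mathcal A$ eventually has spectrum within $\eta$ of $\omega^2$. Since $\kappa\to1$, this spectrum is discrete when $\eta$ is small.

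**Lemma 5.** *Fix $s\ge0$ and an open interval $J\subset(0,1)$. For all $k$ close enough to $0$, there is a mode of order $s$ with frequency in $J$.*

# Chapter 3. Vortex lines topology

We first reduce the vortex lines to plane curves. We then determine these curves for weak perturbations, and finally return to the nonlinear equation.

## 3.1 Reduction to plane curves

Take a radial mode and a mode of order $s\ge2$, marked by the indices $0$ and $s$. Without the factor $e^{ikz}$, their superposition with the soliton is
$$U=G+u_se^{i\psi}\zeta+v_se^{-i\psi}\bar\zeta,\qquad G=A+\epsilon_0(f_0\cos\tau-ig_0\sin\tau). \tag{3.1}$$
Here $\tau=\omega_0z+\tau_0$ and $\psi=\omega_sz+\psi_0$. By rotating and reflecting $\phi$, and absorbing phases into $\tau_0,\psi_0$, we may take
$$\epsilon_0\ge0,\qquad\epsilon_1>0,\qquad \epsilon_2=\mu\epsilon_1,\qquad0\le\mu\le1.$$

For $s=2$, the equation $e^{2i\phi}U=0$ is the quadratic of [7, Section 3.3]. There the strengths in the $v$ terms are written without conjugation. The conjugates are required by the linearized equation, and the two forms agree for real strengths.

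We call the field *regular* if $0$ is a regular value of $U$. This excludes the parameters at which lines reconnect or are born. It also excludes zeros on the axis, where the transverse gradient vanishes. We assume:

**(P)** For some $R\ge0$, we have $f_s,g_s>0$ for $r>R$, and $U\ne0$ for $r\le R$.

By Lemma 4, a regular field with the lowest mode of order $s$ satisfies (P) with $R=0$, at any strengths. By Lemma 3, any mode satisfies (P) at small strengths.

The last two terms of $U$ add up to $f_s\,\mathrm{Re}(e^{i\psi}\zeta)-ig_s\,\mathrm{Im}(e^{i\psi}\zeta)$. Hence
$$e^{-i\psi}\Big(\frac{\mathrm{Re}\,U}{f_s}-i\frac{\mathrm{Im}\,U}{g_s}\Big)=V(r,z)+\zeta(\phi), \tag{3.2}$$
where
$$V=e^{-i\psi}\Big(\frac{A+\epsilon_0f_0\cos\tau}{f_s}+i\,\frac{\epsilon_0g_0\sin\tau}{g_s}\Big). \tag{3.3}$$
The transformation in Eq. (3.2) is invertible, so it preserves zeros and their regularity. It also separates $\phi$ from the other variables.

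The zeros of $V$ are the vortex rings of $G$, given by
$$g_0\sin\tau=0,\qquad A+\epsilon_0f_0\cos\tau=0.$$
These two equations take the place of the quartic in [7].

**The case $\mu<1$.** Now $\zeta$ runs around an ellipse. Introduce the norm
$$N(X+iY)=\Big(\frac{X^2}{(1+\mu)^2}+\frac{Y^2}{(1-\mu)^2}\Big)^{1/2}.$$
The equation $V+\zeta=0$ is equivalent to
$$N(V)=\epsilon_1,\qquad e^{is\phi}=-\frac1{\epsilon_1}\Big(\frac{\mathrm{Re}\,V}{1+\mu}+i\frac{\mathrm{Im}\,V}{1-\mu}\Big). \tag{3.4}$$
So the quadratic has one root of unit modulus on the level set $N(V)=\epsilon_1$, and none elsewhere.

Since $\zeta'(\phi)$ is tangent to the ellipse, a zero is regular exactly when $\nabla N(V)\neq0$. By Sard's theorem, all zeros in $r>R$ are regular for almost every $\epsilon_1$. The level set then consists of ovals and unbounded curves. On an oval, the right side of the second equation has the same winding number as $V$, and Lemma 1 applies.

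**The case $\mu=1$.** The equations are $\mathrm{Im}\,V=0$ and $\mathrm{Re}\,V=-2\epsilon_1\cos s\phi$. Regularity forces $\nabla\,\mathrm{Im}\,V\ne0$ at each zero. A closed vortex line therefore projects onto a point, an arc or an oval in the half-plane.

In the first two cases, the line is a simple closed curve on an annulus of revolution, so it is unknotted. In the third, $|\mathrm{Re}\,V|\le2\epsilon_1$ on the whole oval. Equality would give an extremum of $\mathrm{Re}\,V$ along the oval with $\sin s\phi=0$, which is not a regular zero. So $\sin s\phi\neq0$ on the line. It is then a graph over the oval within one angular sector, and is again unknotted.

**Theorem 1.** *Let the field be regular and satisfy (P).*

*(a) If $\epsilon_2<\epsilon_1$, the closed vortex lines form one torus link $T(s,n)$ for each oval of $N(V)=\epsilon_1$. Here $n$ is the winding number of $V$ along the oval, that is, the signed number of enclosed vortex rings of $G$. All other lines are unbounded.*

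*(b) If $\epsilon_2=\epsilon_1$, every closed vortex line is unknotted.*

In particular, with the lowest quadrupole mode, a regular field can have only the knots $T(2,n)$, whatever the strengths. A figure-eight knot never appears. The proof works for any smooth axisymmetric $G$, so several radial modes may be present.

## 3.2 Weak perturbations without knots

From now on, $R$ is large and fixed, and the strengths are small.

If $\epsilon_0=0$, then $V$ has no zeros. The same holds if the radial mode has no slow tail, because then $f_0=O(A)$. In both cases $n=0$.

Otherwise, Eq. (2.4) shows that for $r\ge R$ we have $f_0,g_0>0$, and that $f_0/A$ increases to infinity with positive derivative. So $V$ has exactly one zero in each period $2\pi/\omega_0$, at
$$\tau\equiv\pi \pmod{2\pi},\qquad A=\epsilon_0f_0. \tag{3.5}$$
Its Jacobian there is $-\epsilon_0\omega_0g_0(A-\epsilon_0f_0)'/(f_sg_s)>0$. Thus $n$ is simply the number of enclosed zeros.

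Suppose that $\epsilon_2=0$ or $\omega_s=\omega_0$. Then $N(V)$ has period $2\pi/\omega_0$ in $z$. An oval enclosing two zeros would share one of them with its own translate. The two ovals would be nested and have equal areas, which is impossible. Hence $n\le1$.

Suppose that $\omega_s>\omega_0$ and $\mu<1$. On a line $\tau\equiv0$,
$$N(V)=N(e^{-i\psi})\,\frac{A+\epsilon_0f_0}{f_s}, \tag{3.6}$$
and this has negative $r$-derivative by Eq. (2.4). The level set crosses such a line at most once, and transversally. An oval must cross it an even number of times, so it does not cross it at all. Again $n\le1$.

**Proposition 1.** *A weak regular perturbation can produce a knot only if $\epsilon_0>0$, the radial mode has a slow tail, $0<\epsilon_2<\epsilon_1$, and $\omega_s<\omega_0$.*

## 3.3 Phase diagram

Assume these four conditions and fix $\mu$. Let $c_0,c_s$ be the tail constants in Eq. (2.4), and put
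$$\kappa_j=\sqrt{\kappa^2-\omega_j},\qquad \nu=\frac{\omega_s}{\omega_0},\qquad\gamma=\frac{\kappa-\kappa_s}{\kappa-\kappa_0}.$$
Both $\nu$ and $\gamma$ lie in $(0,1)$. Define $r_*$ by $(1-\gamma)\epsilon_0c_0e^{-\kappa_0r_*}=\gamma ce^{-\kappa r_*}$, and set
$$\rho=(\kappa-\kappa_0)(r-r_*),\qquad
\Lambda_0=\frac{c\,e^{-(\kappa-\kappa_s)r_*}}{(1-\gamma)c_s}=\frac1{c_s}\Big(\frac c{1-\gamma}\Big)^{1-\gamma}\Big(\frac{\epsilon_0c_0}{\gamma}\Big)^{\gamma}.$$
Eq. (3.3) becomes
$$\frac V{\Lambda_0}=e^{-i\psi}\Big[(1-\gamma)e^{-\gamma\rho}p_1+\gamma e^{(1-\gamma)\rho}(p_2\cos\tau+ip_3\sin\tau)\Big]. \tag{3.7}$$
The functions $p_j(r)$ do not depend on the strengths. They tend to 1 at infinity, and their derivatives tend to 0.

As $\epsilon_0\to0$, we have $r_*\to\infty$. So, for bounded $\rho$, the ratio $V/\Lambda_0$ converges with all derivatives to
$$V_0=e^{-i\psi-\gamma\rho}\big(1-\gamma+\gamma e^{\rho+i\tau}\big). \tag{3.8}$$
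In the next three steps, $\rho,\tau,\psi$ are independent variables. The functions $Q=N(V)^2/\Lambda_0^2$ and $Q_0=N(V_0)^2$ are $\pi$-periodic in $\psi$ and invariant under $(\tau,\psi)\mapsto(-\tau,-\psi)$.

**Step 1: there is one minimum in the radius.** With $x=e^\rho$, we have $Q_0=x^{-2\gamma}(P_0+2P_1x+P_2x^2)$, where $P_0,P_2>0$. Thus
$$\partial_\rho Q_0=2x^{-2\gamma}\big[-\gamma P_0+(1-2\gamma)P_1x+(1-\gamma)P_2x^2\big].$$
The bracket has exactly one positive root, and it is simple. So $Q_0$ has one critical point in $\rho$, a nondegenerate minimum. For small $\epsilon_0$, the same is true of $Q$ on any fixed large interval $|\rho|\le\rho_1$.

Outside this interval, one term of Eq. (3.7) dominates. For $r\ge R$, the derivative $\partial_\rho V$ is $-\gamma V$ on the left and $(1-\gamma)V$ on the right, up to a relative error that is arbitrarily small for large $R$ and $\rho_1$. Hence $Q$ has no further critical points in $\rho$.

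It follows that
$$q(\tau,\psi)=\min_{r\ge R}Q$$
is smooth and converges with all derivatives to $q_0=\min_\rho Q_0$. Both vanish exactly when $\tau\equiv\pi$.

**Step 2: $q$ has only one high local maximum.** Work on the cylinder $|\tau|<\pi$, $\psi\in\mathbb R/\pi\mathbb Z$. Critical points of $q_0$ correspond to those of $Q_0$. Using $\chi=\arg V_0$ as a coordinate in place of $\psi$, we find
$$\tfrac12\ln Q_0=\mathrm{Re}\,h(\rho+i\tau)+\ln N(e^{i\chi}),\qquad h(\xi)=\ln(1-\gamma+\gamma e^\xi)-\gamma\xi.$$
The derivative $h'$ vanishes only at $\xi=0$, where $h''=\gamma(1-\gamma)>0$. The second term has just two critical points, a minimum at $\chi=0$ and a maximum at $\chi=\pi/2$, both nondegenerate.

Minimizing over $\rho$ removes one positive direction of the Hessian. So $q_0$ has exactly two critical points: a nondegenerate saddle at $(0,0)$ and a nondegenerate maximum at $(0,\pi/2)$.

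Put
$$\Lambda=\min_{r\ge R}\frac{A+\epsilon_0f_0}{f_s}=\Lambda_0(1+o(1)). \tag{3.9}$$
The region $\Lambda_0\sqrt q\ge\Lambda/(1+\mu)$ lies inside a fixed compact part of the cylinder. There, for small $\epsilon_0$, $q$ also has exactly two critical points, of the same types. The symmetry keeps them at $(0,0)$ and $(0,\pi/2)$.

Each component of a set $\{\Lambda_0\sqrt q>\lambda\}$ contains a local maximum of $q$. These sets are therefore connected for every $\lambda\ge\Lambda/(1+\mu)$.

**Step 3: the threshold function is monotone.** Define
$$M(\theta)=\max_{|t|\le\pi}\Lambda_0\sqrt{q(t,\theta+\nu t)}. \tag{3.10}$$
It is continuous, even and $\pi$-periodic. By Eq. (3.6) and Step 2,
$$M(\theta)\ge\Lambda N(e^{i\theta})\ge\frac{\Lambda}{1+\mu},\qquad \max M=M(\pi/2)=\frac\Lambda{1-\mu}.$$

For $\min M\le\lambda<\max M$, the set $\{M>\lambda\}$ is the image of the connected set $\{\Lambda_0\sqrt q>\lambda\}$ under $(\tau,\psi)\mapsto\psi-\nu\tau$. It is therefore an arc, and by symmetry it is centred at $\pi/2$. So $M$ is nondecreasing on $[0,\pi/2]$.

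If $M$ were constant on an interval, the maximizers in Eq. (3.10) would give infinitely many local maxima of $q$ in the region of Step 2. Hence $M$ is strictly increasing on $[0,\pi/2]$.

For small $\mu$, the minimum of $M$ is also explicit. At $\mu=0$, the function $q_0(t,\nu t)$ strictly decreases with $|t|$ and has a nondegenerate maximum at $t=0$. A $C^2$-close even function has its maximum at the same point. Thus $M(0)=\Lambda/(1+\mu)$ when $\mu$ is below some $\mu_0>0$ and $\epsilon_0$ is small.

**Step 4: the ovals.** Now let $\tau$ and $\psi$ depend on $z$ again. At $r=R$ we have $N(V)>\epsilon_1$, and $N(V)\to\infty$ as $r\to\infty$. By Step 1, each section of $\{N(V)\le\epsilon_1\}$ at fixed $z$ is an interval, a point, or empty.

Each bounded component of $\{z:\Lambda_0\sqrt q\le\epsilon_1\}$ therefore carries exactly one oval. Different ovals lie in disjoint slabs, so their links are separated by planes.

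Between consecutive zeros of $V$, write $\tau=2\pi j+t$ with $|t|\le\pi$. Then $\psi=\theta_j+\nu t$, where
$$\theta_j=\psi_0+\nu(2\pi j-\tau_0).$$
The two zeros lie in one component of $\{N(V)\le\epsilon_1\}$ if $M(\theta_j)<\epsilon_1$. They are separated if $M(\theta_j)>\epsilon_1$, and we then call $j$ a *cut*. Equality would give a critical point of $N(V)$ on the level set, which regularity excludes.

Between successive cuts $j<j'$, one oval encloses $j'-j$ zeros and gives $T(s,j'-j)$. Any other oval encloses none. If there are no cuts, the level set consists of two graphs over the whole $z$-axis, each giving $s$ vortex lines.

Finally, $\theta_j/\pi$ is an orbit of the rotation by
$$\alpha=2\omega_s/\omega_0 \bmod 1.$$
By Step 3, the cuts are its visits to one arc. Lemma 2 completes the proof of the main result.

**Theorem 2.** *Suppose that the radial mode has a slow tail and $\omega_s<\omega_0$. Fix $\mu=\epsilon_2/\epsilon_1\in(0,1)$. For all sufficiently small $\epsilon_0,\epsilon_1>0$ and all phases, a regular field has the following vortex lines, apart from possible split trivial links $T(s,0)$.*

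*(a) If $\epsilon_1\le M(0)$, there is one unknotted ring per period.*

*(b) If $\epsilon_1-\epsilon_2\ge\Lambda$, there are $2s$ unbounded lines and no closed ones.*

*(c) Otherwise, define $\ell\in(0,1)$ by $M(\pi(1-\ell)/2)=\epsilon_1$. The beam carries a sequence of mutually unlinked torus links $T(s,n)$, all of one handedness. Their indices are the successive return times of $\theta_j/\pi$ to the arc $|x-\frac12|<\ell/2$. If $\alpha$ is rational and the orbit misses the arc, the lines are as in (b).*

*Under Eq. (1.1), only $T(s,a)$, $T(s,b)$ and $T(s,a+b)$ occur. For irrational $\alpha$, their mean numbers per period are $\ell-\delta_a$, $\ell-\delta_b$ and $\delta_a+\delta_b-\ell$.*

*As $\epsilon_1$ and the phases vary, the indices $n\ge1$ that occur are exactly the elements of $\mathcal D(\alpha)$. The domain (c) lies in the wedge $|\epsilon_1-\Lambda|<\epsilon_2$, and equals it for $\mu<\mu_0$.*

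The mean numbers follow from the equidistribution of an irrational rotation. Every element of $\mathcal D(\alpha)$ is attained because $\ell$ takes all values in $(0,1)$ and the phase $\psi_0$ is free. A prescribed return is an open condition, so $\epsilon_1$ can be chosen regular. Exchanging $\epsilon_1$ and $\epsilon_2$ reflects all the links.

## 3.4 An example

For $k=-0.2$, the computations reported in [7] give $\omega_0=0.382777$, $\omega_2=0.31843$, and a nonzero slow tail. Only this section relies on those numerical values. They give $\Lambda\propto\epsilon_0^{0.807}$ to leading order and $\alpha\approx0.6638$. The recursion of Section 1.3 yields these subdomains.

| Range of $\ell$ | Indices $n$ | Links |
|---|---|---|
| 0.664 to 1 | 1, 2 | ring, Hopf link |
| 0.336 to 0.664 | 1, 2, 3 | ring, Hopf link, trefoil |
| 0.328 to 0.336 | 2, 3, 5 | Hopf link, trefoil, cinquefoil |
| 0.319 to 0.328 | 3, 5, 8 | trefoil, cinquefoil, $T(2,8)$ |

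The next windows have width about $0.0086$ and indices $3,\,3j+2,\,3j+5$. Among $1\le n\le100$, the link $T(2,n)$ occurs exactly for $n=1$, $n=3$ and $n\equiv2\pmod 3$. In particular, weak superpositions of these modes never give the Solomon link $T(2,4)$ or the knot $T(2,7)$.

## 3.5 Knots in the nonlinear equation

The vortex lines lie far in the tail, where the field is much smaller than the mode strengths. Nonlinear corrections must therefore be compared with $A(r_*)$. Suppose that the radial mode has a slow tail and that
$$\tfrac34(1+k)<\omega_s<\omega_0. \tag{3.11}$$
The first inequality is equivalent to $2\kappa_s<\kappa$.

Fix $\mu\in(0,1)$, the phases, and $\beta>0$, and take $\epsilon_1=\beta\Lambda_0$. As $\epsilon_0\to0$, the function $(1-\gamma)U/A$ converges in $C^1$, on bounded sets of $(\rho,\phi,z)$, to
$$U_0=1-\gamma+\gamma e^{\rho-i\tau}+\beta e^{\gamma\rho-i\psi}\big(e^{-is\phi}+\mu e^{is\phi}\big). \tag{3.12}$$
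Its zeros are given by Eq. (3.4) with $V_0,\beta$ in place of $V,\epsilon_1$. Steps 1–4 apply to it, so it has the links of Theorem 2, with $M$ replaced by $\lim M/\Lambda_0$. Choose $\beta$ so that $U_0$ is regular, and choose planes $z_1<z_2$ free of its zeros. Every cut contains such a plane.

Let $E=e^{ikz}(U+w)$ solve Eq. (2.1) with $w=0$ at $z=0$. With $F(E)=E/(1+|E|^2)$, we have
$$iw_z+\Delta_\perp w-kw=F(U+w)-F(A)-DF(A)(U-A).$$
The map $F$ is smooth, $H^4(\mathbb R^2)$ is an algebra, and $\epsilon_0=o(\epsilon_1)$. So the right side has $H^4$ norm at most $C(\|w\|_{H^4}+\epsilon_1^2)$ while $\|w\|_{H^4}\le1$.

Duhamel's formula and Gronwall's inequality give $\|w\|_{H^4}\le C\epsilon_1^2$ on any fixed interval of $z$. The equation then bounds $w_z$ in $H^2$. By Sobolev embedding, $w$ and its first Cartesian derivatives are uniformly $O(\epsilon_1^2)$.

Near $r_*$, a derivative in $\phi$ costs a further factor $r_*$. Even so, Eq. (3.11) gives
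$$\frac{r_*\epsilon_1^2}{A(r_*)}\le Cr_*^{3/2}e^{-(\kappa-2\kappa_s)r_*}\to0. \tag{3.13}$$

Take $\rho_1$ large. Throughout $\rho\le-\rho_1$, including the axis, Eq. (2.4) gives
$$|U/A-1|\le C(e^\rho+e^{\gamma\rho})\le\tfrac12.$$
Also $A\ge A(r_*)$ there, so $E$ has no zeros in this region.

On $|\rho|\le\rho_1$, Eq. (3.13) shows that $(1-\gamma)(U+w)/A\to U_0$ in $C^1$. A compact regular zero set in the interior of a domain is preserved, up to isotopy, by $C^1$-small perturbations. This is Thom's isotopy theorem, used in the same way in [3]. We have proved:

**Theorem 3.** *Under these assumptions, fix a sufficiently large $\rho_1$. For all sufficiently small $\epsilon_0$, the entire vortex set of the exact solution $E$ in the cylinder $\rho\le\rho_1$, $z_1\le z\le z_2$ is isotopic to that of $U_0$. Thus any finite part of its three-gap sequence occurs in the nonlinear equation.*

The assumptions can be met for any prescribed link. Fix $s,n\ge2$. By Lemma 5, for $k$ close to $0$ there are modes with $\omega_0$ slightly above $0.9$ and $\omega_s$ slightly below it, so that
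$$0<1-\alpha=2(1-\nu)<1/n.$$
Eq. (3.11) holds, and Lemma 3 supplies the slow tail. The recursion of Section 1.3 keeps $b=1$ while $a$ runs through $1,2,\dots,n$. Hence $n\in\mathcal D(\alpha)$.

**Corollary.** *Let $s,n\ge2$. For every $k<0$ close enough to $0$, there are two internal modes with the following property. Arbitrarily small initial excitations of them, measured in $H^4$, produce an exact solution of Eq. (2.1) with the vortex link $T(s,n)$ encircling the soliton. Both handednesses occur.*

## 3.6 Rings around vortex solitons

Consider a vortex soliton $A_m(r)e^{im\phi+ikz}$ with $A_m>0$ for $r>0$. A radial internal mode solves Eq. (2.3) with $A_m$ and $\Delta_m$ in place of $A$ and $\Delta_s$. The superposition is
$$e^{im\phi+ikz}\big[A_m+\epsilon_0(f\cos\tau-ig\sin\tau)\big].$$

Near the axis, $A_m\sim Cr^{|m|}$ with $C>0$, and $f=O(r^{|m|})$. So $f/A_m$ is bounded on $0<r\le R$, and a weak mode creates no ring there. Beyond $R$, the argument leading to Eq. (3.5) applies unchanged.

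There is thus exactly one ring per period if the mode has a slow tail, and none otherwise, whatever $m$ is. For $m\ge1$, the $m+1$ rule proposed in [7] fails in this regime. Any additional rings require finite amplitude, further modes, radiation or nonlinear corrections.

# Chapter 4. Summary and outlook

The vortex condition for two modes reduces to one level curve in a half-plane, and the knot type is the number of rings that this curve encloses. For weak perturbations, neighbouring rings merge unless a rotating phase falls into one arc. This gives the thresholds of knotting, the limit of three link types in a beam, and the selection of these types by a continued fraction. For high-frequency modes, the picture is a theorem about the nonlinear equation itself.

Two questions remain open. First, Theorem 3 needs Eq. (3.11), which the modes of Section 3.4 do not satisfy. For them, our results concern the superposition studied in [5, 7]. Their second harmonics can have slower tails than the modes themselves, so the nonlinear answer may differ. Second, we have not derived the correspondence between mode strengths and the stretch and twist of the input beam. Such an input also emits radiation, which must be controlled at the radius of the knots.
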